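\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\zb}{\bar z}
\newcommand{\I}{\mathcal I}
\newcommand{\Pm}{\mathsf P}
\newcommand{\E}{\mathcal E}

\title{KNO scaling functions of QCD jets with complete splitting functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Koba--Nielsen--Olesen (KNO) scaling functions of quark and gluon jets at fixed coupling, with exact energy conservation and the complete leading-order splitting functions. We first show that the moments used in the modified double logarithmic approximation (MDLA) belong to no probability distribution, for any nonzero coupling. For the complete equations we prove convergence to smooth probability densities that do not depend on the hadronization input, and we derive both of their tails. At high multiplicity, quark and gluon jets share the same Polyakov exponential, and the ratio of their moments of rank $m$ falls as $m^{-1.18}$ for every value of the coupling. At low multiplicity Casimir scaling fails: both tails are log-normal with the color factor $C_F$, because a gluon turns into a quark by emitting a soft antiquark. It follows that jet topics recover the quark and gluon multiplicity distributions of this cascade in the high-energy limit.
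\end{abstract}

\section{Introduction}
\label{sec:intro}

The number $n$ of particles in a QCD jet varies from one jet to the next, and its distribution $P(n)$ records the whole history of the parton cascade. Polyakov~\cite{Polyakov} and Koba, Nielsen and Olesen (KNO)~\cite{KNO} argued that at high energy the mean multiplicity $\bar n$ carries all of the energy dependence,
\begin{align}
 \bar n\,P(n)\to\Psi(x),\qquad x=n/\bar n .
\end{align}
In QCD this law results from the self-similarity of parton branching~\cite{BCM,DFK,Basics}, and there are two scaling functions, $\Psi_q$ for quark jets and $\Psi_g$ for gluon jets. The ATLAS measurement of charged-particle multiplicities in jets of up to 2.5 TeV~\cite{ATLAS} has renewed interest in both~\cite{Germano,Duan1,DW1,Duan2}.

The scaling functions are known in the \emph{double logarithmic approximation} (DLA)~\cite{DFK,Bassetto,Basics,Duan1}, but they are much broader than the data and receive large corrections~\cite{MW}. Dokshitzer resummed the corrections from energy conservation that grow with the rank of the moment~\cite{Dok93}. This \emph{modified double logarithmic approximation} (MDLA) was extended to quark jets by Dokshitzer and Webber~\cite{DW1,DW2} and, in a different way, by Duan, Chen, Ma, Salgado and Wu~\cite{Duan2}. Both extensions describe data well. With the complete splitting functions, Dremin and Hwa derived a recursion for the moments at fixed coupling from a scaling ansatz~\cite{DH,DG}. The equations with running coupling have been solved numerically at finite energy~\cite{Lupia,DKQW}.

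These works leave three questions about the functions $\Psi_a$ open. The first is positivity. The functions of ref.~\cite{Duan2} can be negative at small $x$, and ref.~\cite{DW2} enforces positivity with a two-parameter ansatz. The second is the high-multiplicity tail of quark jets, for which the two extensions of MDLA differ. The third is the low-multiplicity region, where ref.~\cite{DW2} points out that no theoretical result beyond DLA is available.

In this paper we answer the three questions at fixed coupling, which is the setting of refs.~\cite{Dok93,Duan2}, with no further approximation of the branching equations. A second motivation comes from jet topics~\cite{MT,KMT}, used in ref.~\cite{Duan2} to extract $\Psi_q$ and $\Psi_g$ from data. That method returns the quark and gluon distributions only if they are mutually irreducible, and this property is decided by their tails.

The paper is organized as follows. In section~\ref{sec:KNO} we review the branching equations, show that MDLA violates positivity, and construct the exact scaling functions. Their tails at high and low multiplicity are derived in sections~\ref{sec:high} and~\ref{sec:low}, and applied to jet topics in section~\ref{sec:topics}. Section~\ref{sec:concl} contains a summary and outlook. Three longer estimates are proved in the appendices.

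\section{Multiplicity distributions and KNO scaling beyond MDLA}
\label{sec:KNO}

In this section we first recall the generating function (GF) method and fix our notation. We then examine the MDLA moments and replace them with those of the complete equations.

\subsection{Review of the branching equations}

\subsubsection{Evolution of the generating functions}

Let $Z_a(u,Q)=\sum_n u^nP_a(n,Q)$ be the GF of a jet initiated by a parton $a=q,g$ at the scale $Q$. Antiquarks are identified with quarks, and $\zb\equiv1-z$. Coherent branching gives~\cite{Basics,DG,Duan2}
\begin{align}\label{eq:Z}
 \frac{\partial Z_a(u,Q)}{\partial\ln Q}
 =\I_a\Big[\Theta(z\zb Q-Q_0)\big\{Z_b(u,zQ)Z_c(u,\zb Q)-Z_a(u,Q)\big\}\Big].
\end{align}
Here $Q_0$ is the cutoff on transverse momentum, and
\begin{align}
 \I_a[X]\equiv\gamma_0^2\sum_{bc}\int_0^1dz\,K_{a\to bc}(z)\,X,\qquad \gamma_0^2=\frac{2N_c\alpha_s}{\pi}.
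\end{align}
The kernels are the complete leading-order splitting functions,
\begin{align}\label{eq:K}
 K_{g\to gg}=\frac{\varpi(z)}{z},\qquad
 K_{g\to q\bar q}=c_f(z^2+\zb^2),\qquad
 K_{q\to gq}=c_q\frac{1+\zb^2}{2z},
\end{align}
with $\varpi(z)\equiv(1-z\zb)^2$. The symmetry $z\leftrightarrow\zb$ has been used to move both soft poles of $g\to gg$ to $z=0$. In QCD, $c_f=n_fT_F/(2C_A)=n_f/12$ and $c_q=C_F/C_A=4/9$. Since refs.~\cite{DW1,Duan2} use effective values of $c_q$, we allow any
\begin{align}
 \gamma_0>0,\qquad c_f>0,\qquad 0<c_q<9/10 .
\end{align}

The initial distributions $P_a(n,Q_0)$ describe the hadronization of a final parton. We assume only that they have nonzero means and finite moments. The parton level corresponds to $Z_a(u,Q_0)=u$. All rates in eq.~\eqref{eq:Z} are finite and non-negative, so the $P_a(n,Q)$ are the probabilities of a branching process.

\subsubsection{The anomalous dimension at fixed coupling}

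Mean multiplicities are governed by the matrix $[\Pm(\omega)v]_a\equiv\I_a[z^\omega v_b+\zb^\omega v_c-v_a]$. With $S_1(\omega)=\psi(\omega+1)-\psi(1)$, its entries are
\begin{align}\label{eq:P}
 \Pm_{gg}&=\gamma_0^2\Big[\frac1{\omega(\omega+1)}+\frac1{(\omega+2)(\omega+3)}-S_1(\omega+1)+\frac{11}{12}-\frac{2c_f}3\Big],\nonumber\\
 \Pm_{gq}&=2\gamma_0^2c_f\Big[\frac1{\omega+1}-\frac2{\omega+2}+\frac2{\omega+3}\Big],\nonumber\\
 \Pm_{qg}&=\gamma_0^2c_q\Big[\frac1\omega-\frac1{\omega+1}+\frac1{2(\omega+2)}\Big],\nonumber\\
 \Pm_{qq}&=\gamma_0^2c_q\Big[\frac34+\frac1{2(\omega+1)(\omega+2)}-S_1(\omega+1)\Big].
\end{align}
For $\omega>0$ all entries decrease and the off-diagonal ones are positive. The larger eigenvalue $\Lambda(\omega)$ is therefore simple and decreasing, and it has a positive eigenvector. It diverges as $\omega\to0$, while $\Lambda(1)=0$ by energy conservation. Hence there is a unique $\gamma\in(0,1)$ with
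\begin{align}\label{eq:gamma}
 \Pm(\gamma)\rho=\gamma\rho,\qquad \rho_g=1,\qquad \rho_q>0 .
\end{align}
These are the anomalous dimension and the multiplicity ratio of refs.~\cite{DH,DG}.

\subsection{KNO scaling functions of quark and gluon jets}

\subsubsection{Loss of positivity within MDLA}
\label{sec:nogo}

MDLA keeps only the soft poles $c_a/z$ of the kernels, with $c_g=1$. It also sets $\gamma=\gamma_0$ and drops the digamma terms from the moment equations. The moments $f_a^{(m)}=\int dx\,x^m\Psi_a(x)$ are then fixed by $f^{(0)}_a=f_a^{(1)}=1$ and~\cite{Dok93,Duan2}
\begin{align}\label{eq:MDLA}
 f_a^{(m)}=\frac{\gamma_0}{m}\sum_{k=1}^m\binom mk
 \frac{\Gamma(\gamma_0k)\,\Gamma(1+\gamma_0(m-k))}{\Gamma(1+\gamma_0m)}\,c_a^{1-k}f_g^{(k)}f_a^{(m-k)} .
\end{align}
We now show that \emph{for every $\gamma_0>0$, neither the quark nor the gluon solution of eq.~\eqref{eq:MDLA} is the moment sequence of a probability distribution on the real line.}

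The substitution
\begin{align}\label{eq:factor}
 f_a^{(m)}=\frac{\Gamma(1+\gamma_0)^m}{\Gamma(1+\gamma_0m)}\,d_a^{(m)},
\end{align}
known for gluons from ref.~\cite{Dok93}, removes $\gamma_0$ from both recursions:
\begin{align}
 m\,d_a^{(m)}=\sum_{k=1}^m\binom mk\frac{c_a^{1-k}}k\,d_g^{(k)}d_a^{(m-k)} .
\end{align}
These are the DLA moments. Induction gives $d_g^{(m)}\le m!$. The series $\Phi_a(\beta)=\sum_m(-\beta)^md_a^{(m)}/m!$ then converge near $\beta=0$ and obey the DLA relations~\cite{DFK,Basics}
\begin{align}
 \frac{d^2\ln\Phi_g}{d(\ln\beta)^2}=\Phi_g-1,\qquad \Phi_q(\beta)=[\Phi_g(\beta/c_q)]^{c_q}.
\end{align}
For $\beta>0$, the function $\ln\Phi_g$ and its first derivative stay negative. Its second derivative with respect to $\ln\beta$ thus lies in $(-1,0)$ and tends to $-1$. So $\Phi_a$ continues analytically along the positive axis, with $\ln\Phi_a\sim-\frac12c_a\ln^2\beta$. Here and below, $\sim$ means that the ratio tends to one.

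Suppose that a random variable $X$ has the moments $f_a^{(m)}$. Let $T$ be an independent variable with density $e^{-T}$ on $T>0$. By eq.~\eqref{eq:factor}, $Y=XT^{\gamma_0}/\Gamma(1+\gamma_0)$ has the moments $d_a^{(m)}$, so $\langle e^{-\beta Y}\rangle=\Phi_a(\beta)$ near zero. The Laplace transform of a positive measure is singular at any finite end of its interval of convergence~\cite{Widder}, so this equality holds for all $\beta>0$. Consequently, for large $\beta$,
\begin{align}
 \Phi_a(\beta)\ge e^{-1}\,{\rm Prob}(X\le2)\,{\rm Prob}\Big(T^{\gamma_0}\le\frac{\Gamma(1+\gamma_0)}{2\beta}\Big)\ge{\rm const}\cdot\beta^{-1/\gamma_0}.
\end{align}
The constant is positive because $\langle X\rangle=1$. This contradicts $\ln\Phi_a\sim-\frac12c_a\ln^2\beta$. The negative values reported in ref.~\cite{Duan2} therefore cannot be removed by a more accurate inversion of the same moments.

\subsubsection{KNO scaling functions with complete splitting functions}
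\label{sec:exact}

It is convenient to measure both multiplicities in the same unit, $w\equiv n/\bar n_g$. Set $M_a^{(0)}=1$ and $M_a^{(1)}=\rho_a$, and for $m\ge2$ define
\begin{align}\label{eq:rec}
 [\gamma m-\Pm(\gamma m)]M^{(m)}=S^{(m)},\qquad
 S_a^{(m)}=\sum_{k=1}^{m-1}\binom mk\I_a\big[z^{\gamma k}\zb^{\gamma(m-k)}M_b^{(k)}M_c^{(m-k)}\big].
\end{align}
This is the recursion of Dremin and Hwa~\cite{DH}. The matrix on the left has negative off-diagonal entries and maps $\rho$ to a positive vector. Its inverse thus has positive entries, and all $M_a^{(m)}$ are positive.

As section~\ref{sec:nogo} shows, a recursion of this kind need not define a distribution. In appendix~\ref{app:conv} we prove directly from eq.~\eqref{eq:Z} that there are $\mathcal N>0$ and $\delta>0$ such that, for every $m$,
\begin{align}\label{eq:conv}
 \sum_nn^mP_a(n,Q)=\mathcal N^m\Big(\frac Q{Q_0}\Big)^{\gamma m}\Big[M_a^{(m)}+O\big((Q_0/Q)^\delta\big)\Big].
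\end{align}
Hadronization enters the leading term only through $\mathcal N$, which cancels in $w$.

In section~\ref{sec:high} we show, using only eq.~\eqref{eq:rec}, that the series $\phi_a(s)=\sum_m(-s)^mM_a^{(m)}/m!$ is entire. By the method of moments, the distribution of $w$ then converges to the unique probability distribution on $[0,\infty)$ with Laplace transform $\phi_a$. In section~\ref{sec:smooth} we show that this distribution has a bounded smooth density $p_a(w)$. We conclude that, for all $x_1<x_2$,
\begin{align}\label{eq:KNO}
 \lim_{Q\to\infty}\sum_{x_1<n/\bar n_a\le x_2}P_a(n,Q)=\int_{x_1}^{x_2}dx\,\Psi_a(x),\qquad
 \Psi_a(x)=\rho_a\,p_a(\rho_ax)\ge0 .
\end{align}
\emph{KNO scaling thus holds at every fixed coupling, with smooth non-negative scaling functions that depend neither on $Q_0$ nor on $P_a(n,Q_0)$.}

Summing eq.~\eqref{eq:rec} over $m$ gives the scaling equation
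\begin{align}\label{eq:phi}
 \gamma s\,\phi_a'(s)=\I_a\big[\phi_b(z^\gamma s)\,\phi_c(\zb^\gamma s)-\phi_a(s)\big].
\end{align}
Since $\Psi_a$ is bounded and has all exponential moments, $\int dx\,e^x\Psi_a^2$ is finite. The Laguerre expansion of refs.~\cite{Bassetto,Duan2}, evaluated with the moments~\eqref{eq:rec}, therefore converges to it in $L^2(e^xdx)$:
\begin{align}\label{eq:Lag}
 \Psi_a(x)=e^{-x}\sum_{m=0}^\infty L_m(x)\sum_{k=0}^m\binom mk\frac{(-1)^k}{k!}\frac{M_a^{(k)}}{\rho_a^k}.
\end{align}

\subsection{Comparison of the widths}
\label{sec:width}

For $m=2$, with the beta functions $B_j\equiv B(\gamma+j,\gamma+j)$, the sources in eq.~\eqref{eq:rec} are
\begin{align}
 S_g^{(2)}=\gamma_0^2\big[B_0-2B_1+B_2+2c_f\rho_q^2(B_1-2B_2)\big],\qquad
 S_q^{(2)}=\gamma_0^2c_q\rho_q\big(B_0-\tfrac32B_1\big).
\end{align}
Direct substitution with $n_f=5$ gives the following variances of $x$.
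\begin{center}
\begin{tabular}{cccccc}
\hline
$\gamma$&$c_q$&$\gamma_0$&$\rho_q$&gluon jets&quark jets\\
\hline
$0.4$&$4/9$&$0.512$&$0.530$&$0.172$&$0.384$\\
$0.5$&$2/3$&$0.679$&$0.758$&$0.120$&$0.191$\\
\hline
\end{tabular}
\end{center}
The two-parameter fit of ref.~\cite{Duan2} is approximated there by negative binomial forms with variances $1/8.5=0.118$ and $1/5.4=0.185$. With the physical color factor (first row), the exact functions are broader than this fit. With two effective parameters (second row), they have nearly the fitted widths and remain probability densities. We have compared widths only and have not fitted data.

\section{High-multiplicity tails of quark and gluon jets}
\label{sec:high}

In this section we solve eq.~\eqref{eq:rec} at large rank and deduce the behavior of the distributions at large multiplicity.

\subsection{Moments of large rank}

Define
\begin{align}
 g_m=\frac{\gamma_0^2}{\gamma^2}\frac{\Gamma(1+\gamma m)}{m\cdot m!}M_g^{(m)}\quad(m\ge1),\qquad
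 h_m=\frac{\Gamma(1+\gamma m)}{m!}M_q^{(m)}\quad(m\ge0).
\end{align}
Write $l=m-k$. For any polynomial $f$, uniformly in $1\le k\le m$,
\begin{align}
 \int_0^1dz\,z^{\gamma k-1}\zb^{\gamma l}f(z)=\frac{\Gamma(1+\gamma k)\Gamma(1+\gamma l)}{\gamma k\,\Gamma(1+\gamma m)}\big[f(k/m)+O(1/m)\big],
\end{align}
because the beta distribution has mean $k/m+O(1/m)$ and variance $O(1/m)$. The polynomials $\varpi$ and $1+\zb^2$ are bounded away from zero, so for them the error is a relative one.

The diagonal entries of $\Pm(\gamma m)$ are $O(\ln m)$. Its off-diagonal entries supply endpoint terms of the sums over $k$. With $z=k/m$, eq.~\eqref{eq:rec} becomes
\begin{align}
 m\,g_m&=\frac{1+o(1)}2\sum_{k=1}^{m-1}\varpi(z)\,g_kg_l+O(m^{-2})\sum_{k=0}^mh_kh_l,\label{eq:g}\\
 m\,h_m&=\frac{c_q+o(1)}2\sum_{k=1}^m(1+\zb^2)\,g_kh_l .\label{eq:h}
\end{align}
The first sum has been symmetrized in $k\leftrightarrow l$. The last term of eq.~\eqref{eq:g} comes from $g\to q\bar q$ and is positive.

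We first show that this term is negligible. Let $r_m=h_m/(mg_m)$. Then eq.~\eqref{eq:h} reads
\begin{align}
 m\,g_mr_m=\frac{c_q+o(1)}2\Big[\sum_{l=1}^{m-1}\zb(1+\zb^2)\,g_kg_l\,r_l+\frac{g_m}m\Big].
\end{align}
The symmetric part of $\zb(1+\zb^2)$ is $1-\frac32z\zb$, and
\begin{align}
 \tfrac{10}9\varpi(z)-\big(1-\tfrac32z\zb\big)=\tfrac1{18}(1-4z\zb)(2-5z\zb)\ge0 .
\end{align}
Together with eq.~\eqref{eq:g}, this gives $r_m\le[\frac{10}9c_q+o(1)]\,\bar r_m+O(m^{-2})$. Here $\bar r_m$ is the average of $r_1,\dots,r_{m-1}$ with weights proportional to $\zb(1+\zb^2)g_kg_l$. Since $\frac{10}9c_q<1$, the sequence $r_m$ is bounded. Each fixed index $l$ has normalized weight $O(1/m)$, so $\limsup r_m\le\frac{10}9c_q\limsup r_m$, and $r_m\to0$. Finally,
\begin{align}
 \frac1{m^2}\sum_{k=0}^mh_kh_l=\frac{2r_mg_m}m+\sum_{k=1}^{m-1}z\zb\,r_kr_l\,g_kg_l ,
\end{align}
and $r_kr_l\to0$ uniformly in $k$. Equation~\eqref{eq:g} thus reduces to
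\begin{align}\label{eq:gg}
 m\,g_m=\frac{1+o(1)}2\sum_{k=1}^{m-1}\varpi(k/m)\,g_kg_{m-k}.
\end{align}

In appendix~\ref{app:rec} we prove that every positive solution of eq.~\eqref{eq:gg} satisfies $g_m\sim\frac{20}7R^{-m}$ for some $0<R<\infty$. The coefficient is $2/\int_0^1dz\,\varpi$, and $R=\lim g_m/g_{m+1}$ is determined by eq.~\eqref{eq:rec}.

Now insert $h_l=(1+l)^{\nu'}R^{-l}$, with $\nu'>-1$, into the linear equation~\eqref{eq:h}. The ratio of its right-hand side to its left-hand side tends to
\begin{align}
 \chi(\nu')=\frac{10c_q}7\Big(\frac1{\nu'+1}+\frac1{\nu'+3}\Big).
\end{align}
All coefficients in eq.~\eqref{eq:h} are positive. By induction, a multiple of this trial sequence bounds $h_m$ from above if $\chi(\nu')<1$, and from below if $\chi(\nu')>1$. Let $\nu>-1$ be the unique root of $\chi(\nu)=1$. Taking $\nu'$ close to $\nu$ on either side, we obtain
\begin{align}\label{eq:rank}
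 M_g^{(m)}\sim\frac{20}7\frac{\gamma^2}{\gamma_0^2}\,\frac{m\cdot m!}{\Gamma(1+\gamma m)}\,R^{-m},\qquad
 \frac{M_q^{(m)}}{M_g^{(m)}}=m^{\nu-1+o(1)} .
\end{align}
The exponent $\nu$ depends neither on the coupling nor on $n_f$. For $c_q=4/9$,
\begin{align}\label{eq:nu}
 \nu=\frac{\sqrt{5569}-86}{63}=-0.1805\ldots
\end{align}
For comparison, MDLA has the coefficient $2$ in place of $20\gamma^2/(7\gamma_0^2)$, with $R\approx2.552/\Gamma(1+\gamma)$~\cite{Dok93,DW1}. Soft kernels give $\nu=2c_q-1=-1/9$, as in DLA~\cite{Duan1}.

\subsection{A common Polyakov exponential}

The Mittag-Leffler function $\sum_my^m/\Gamma(1+\gamma m)$ behaves as $\gamma^{-1}\exp(y^{1/\gamma})$ for $y\to+\infty$. Equation~\eqref{eq:rank} therefore shows that $\phi_a$ is entire and that $\ln\phi_a(-s)\sim(s/R)^{1/\gamma}$ as $s\to+\infty$, for both species. Kasahara's Tauberian theorem~\cite{Kasahara,BGT} states that, for such a power law with $1/\gamma>1$, the logarithm of the tail probability is asymptotic to $-\sup_s[sw-(s/R)^{1/\gamma}]$. Hence, for $a=q$ and $a=g$,
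\begin{align}\label{eq:hightail}
 \ln\int_w^\infty dw'\,p_a(w')\sim-(Dw)^\mu,\qquad \mu=\frac1{1-\gamma},\qquad D=R\,\gamma^\gamma(1-\gamma)^{1-\gamma}.
\end{align}

The power $\mu$ is the one predicted in refs.~\cite{Polyakov,Dok93}. Equation~\eqref{eq:hightail} shows in addition that, at equal $n$, \emph{quark and gluon jets have the same leading exponential}. Physically, a quark can pass most of its energy to a gluon without any exponential penalty.

This decides between the two extensions of MDLA. By eq.~\eqref{eq:factor}, the moments of ref.~\cite{Duan2} inherit a common exponential from DLA. The prescription of refs.~\cite{DW1,DW2} gives $x\Psi_q\propto[x\Psi_g]^{\rho_q}$ up to powers of $x$, and hence the quark exponent $\rho_q^{1-\mu}(Dw)^\mu$. For $\rho_q=2/3$ and $\gamma=0.4$, this exceeds the gluon exponent by 31\%. That prescription, although successful at moderate $x$, cannot hold asymptotically for eq.~\eqref{eq:Z}.

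\section{Low-multiplicity tails of quark and gluon jets}
\label{sec:low}

Small multiplicities are controlled by $\phi_a(s)$ at large $|s|$ with ${\rm Re}\,s\ge0$. We write $s=e^{i\theta}\xi^\gamma$ with $|\theta|\le\pi/2$, and set $F_a(\xi)=\phi_a(s)$, so that $|F_a|\le1$. A dot denotes the derivative with respect to $\tau=\ln\xi$. All estimates below are uniform in $\theta$.

If $z$ labels the softer daughter, eq.~\eqref{eq:phi} becomes
\begin{align}\label{eq:F}
 \dot F_a(\xi)=\int_0^{1/2}\!dz\,\Big\{\mathcal G_a\big[F_g(z\xi)F_a(\zb\xi)-F_a(\xi)\big]+\mathcal Q_a\big[F_q(z\xi)F_{a'}(\zb\xi)-F_a(\xi)\big]\Big\},
\end{align}
where $a'$ is the species other than $a$. The rates for emitting a softer gluon or a softer quark are
\begin{align}
 \mathcal G_g=\frac{\gamma_0^2\varpi}{z\zb},\quad \mathcal G_q=\gamma_0^2K_{q\to gq}(z),\quad
 \mathcal Q_g=2\gamma_0^2K_{g\to q\bar q}(z),\quad \mathcal Q_q=\gamma_0^2K_{q\to gq}(\zb).
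\end{align}
Note that $\mathcal G_a=\gamma_0^2c_a/z+O(1)$, while $\mathcal Q_a$ is bounded.

\subsection{Smoothness of the scaling functions}
\label{sec:smooth}

We first show that $F_a$ decays faster than any power. For real $j>0$, define
\begin{align}
 J(\xi)=\min_{a,\theta}\int_0^{1/2}\!dz\,\mathcal G_a\big(1-|F_g(z\xi)|\big),\qquad
 J_j=j+\max_a\int_0^{1/2}\!dz\,(\mathcal G_a+\mathcal Q_a)(\zb^{-j}-1).
\end{align}
If $J(\xi)>J_j$ for all $\xi\ge\xi_1$, then $|F_a(\xi)|<2(\xi_1/\xi)^j$ for all $\xi$. To see this, note that the bound holds for $\xi\le\xi_1$. At the first point where either species reached it, eq.~\eqref{eq:F} would give
\begin{align}
 -j\le{\rm Re}\,(\dot F_a/F_a)\le J_j-j-J(\xi)<-j ,
\end{align}
which is impossible.

The gluon distribution has nonzero variance, by eq.~\eqref{eq:hightail}. Thus $|F_g|$ is bounded away from one on some interval $[\xi_0,2\xi_0]$ with small $\xi_0$. This gives a positive lower bound on $J(\xi)$ at large $\xi$. Since $J_j\to0$ as $j\to0$, the power bound holds for some small $j$. That bound implies $J(\xi)\to\infty$, so a power bound holds for every $j$.

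At $\theta=\pm\pi/2$, Fourier inversion now gives the bounded smooth densities $p_a$ used in section~\ref{sec:exact}. At $\theta=0$, the decay shows that all negative moments of $p_a$ are finite.

\subsection{Sudakov suppression and soft-quark emission}

Equation~\eqref{eq:F} can be rearranged as
\begin{align}\label{eq:Sud}
 \dot F_a+\Omega_aF_a=\mathcal R_a+\mathcal C_a ,
\end{align}
where the Sudakov rate, the recoil term and the conversion term are
\begin{align}
 \Omega_a&=\int_0^{1/2}dz\,\big\{\mathcal G_a[1-F_g(z\xi)]+\mathcal Q_a\big\},\nonumber\\
 \mathcal R_a&=\int_0^{1/2}dz\,\mathcal G_aF_g(z\xi)\,[F_a(\zb\xi)-F_a(\xi)],\qquad
 \mathcal C_a=\int_0^{1/2}dz\,\mathcal Q_aF_q(z\xi)F_{a'}(\zb\xi).
\end{align}
To evaluate $\Omega_a$, we average the standard formula for the exponential integral over $p_g$:
\begin{align}
 \int_0^S\frac{ds}s\,[1-\phi_g(s)]=\ln S+\gamma_E+\int_0^\infty dw\,p_g(w)\ln w+\int_S^\infty\frac{ds}s\,\phi_g(s).
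\end{align}
We also use $\int_0^{1/2}dz\,(\mathcal G_q+\mathcal Q_q-\gamma_0^2c_q/z)=\gamma_0^2c_q(\ln2-\frac34)$ and the rapid decay of $F_g$. With $S=2^{-\gamma}s$, this yields
\begin{align}\label{eq:Omega}
 \Omega_q=\gamma\lambda(\ln s+b)+O(1/\xi),\qquad \Omega_g-\Omega_q=\gamma_0^2(1-c_q)\,\tau+O(1),
\end{align}
where
\begin{align}
 \lambda=c_q\frac{\gamma_0^2}{\gamma^2},\qquad b=\gamma_E-\frac34\gamma+\int_0^\infty dw\,p_g(w)\ln w .
\end{align}

For quarks, the right-hand side of eq.~\eqref{eq:Sud} is a power correction. For gluons, the Sudakov term alone would give a faster decay, and it is balanced instead by $\mathcal C_g$, in which the soft quark has $z$ of order $1/\xi$. Appendix~\ref{app:low} proves both statements. With $\E(s)\equiv\exp[-\frac\lambda2(\ln s+b)^2]$ and a constant $C_0>0$, the result is
\begin{align}\label{eq:phias}
 \phi_q(s)&=C_0\,\E(s)\big[1+O(|s|^{-1/\gamma}\ln|s|)\big],\nonumber\\
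 \phi_g(s)&=C_0\,\E(s)\,\frac{\mathcal B}{s^{1/\gamma}\ln s}\big[1+O(1/\ln|s|)\big],
\end{align}
as $|s|\to\infty$ with ${\rm Re}\,s\ge0$. Here
\begin{align}\label{eq:B}
 \mathcal B=\frac{2c_f}{1-c_q}\,\Gamma(1/\gamma)\int_0^\infty dw\,p_q(w)\,w^{-1/\gamma}.
\end{align}
In QCD the first factor equals $n_fT_F/(C_A-C_F)$. The same difference of color factors is familiar from soft-quark effects in event shapes~\cite{MSVZ}.

It remains to invert the Laplace transforms. For small $w$, let $\ell$ be the large root of
\begin{align}
 \ell=\lambda\big[\ln(\ell/w)+b\big],
\end{align}
and integrate along $s=\sigma(1+iy)$ with $\sigma=\ell/w$. On this line,
\begin{align}
 e^{sw}\E(s)=e^{\ell-\ell^2/(2\lambda)}\;e^{i\ell y}(1+iy)^{-\ell}\;e^{-\frac\lambda2\ln^2(1+iy)} .
\end{align}
Put $y=y'/\sqrt\ell$. The factor $e^{i\ell y}(1+iy)^{-\ell}$ tends to $e^{-y'^2/2}$, and its modulus is at most $(1+y'^2/2)^{-1}$ for $\ell\ge2$. The last factor is bounded and tends to one. So do the brackets in eq.~\eqref{eq:phias} and the ratio $\sigma^{1/\gamma}\ln\sigma/(s^{1/\gamma}\ln s)$. Dominated convergence then gives, for $w\to0$ and with $L\equiv\ln(1/w)$,
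\begin{align}\label{eq:lowtail}
 p_q(w)\sim\frac{C_0}w\sqrt{\frac\ell{2\pi}}\,\exp\Big(\ell-\frac{\ell^2}{2\lambda}\Big),\qquad
 \frac{p_g(w)}{p_q(w)}\sim\frac{\mathcal B}{L}\Big(\frac w{\lambda L}\Big)^{1/\gamma}.
\end{align}
In particular, for the physical value of $c_q$,
\begin{align}\label{eq:CF}
 \ln\Psi_g(x)\sim\ln\Psi_q(x)\sim-\frac{C_F}{2C_A}\frac{\gamma_0^2}{\gamma^2}\ln^2x\qquad(x\to0).
\end{align}

In DLA the ratio $\ln\Psi_g/\ln\Psi_q$ tends to $C_A/C_F$~\cite{Duan1}. With the complete kernels it tends to one. The cheapest way for a gluon jet to contain very few particles is to emit a soft quark or antiquark early, at the cost of a power of $w$, and then to radiate with the smaller color charge.

Equation~\eqref{eq:CF} concerns the limit in which $Q\to\infty$ is taken first. A rough estimate that ignores prefactors places the onset of conversion at $L\approx2\gamma/[(1-c_q)\gamma_0^2]$, which is about 5.5 for the first row of the table in section~\ref{sec:width}. We therefore do not expect the asymptotic form to be reached at LHC multiplicities.

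\section{Multiplicity distributions and the irreducibility of jet topics}
\label{sec:topics}

Let the reducibility factor $\kappa(a|b)$ be the largest $\kappa$ such that $P_a(n,Q)\ge\kappa P_b(n,Q)$ for all $n$. Applied to two mixtures of $P_q$ and $P_g$ with different fractions, topic modeling returns~\cite{MT}
\begin{align}
 P_{T_1}=\frac{P_q-\kappa(q|g)P_g}{1-\kappa(q|g)},\qquad P_{T_2}=\frac{P_g-\kappa(g|q)P_q}{1-\kappa(g|q)} .
\end{align}
The topics equal $P_q$ and $P_g$ only if both factors vanish. This has been shown for counting observables at leading logarithmic accuracy~\cite{Frye,MT,LM}. The simplest argument uses two Poisson distributions that separate as the energy grows. Under KNO scaling the relative widths stay finite, so that argument does not apply.

For any non-negative function of $n$, the factor $\kappa(a|b)$ is at most the ratio of its averages over $P_a$ and $P_b$. Choosing $w^m$ and $e^{-sw}$, and using eqs.~\eqref{eq:conv} and~\eqref{eq:KNO}, we find
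\begin{align}
 \limsup_{Q\to\infty}\kappa(q|g)\le\frac{M_q^{(m)}}{M_g^{(m)}},\qquad
 \limsup_{Q\to\infty}\kappa(g|q)\le\frac{\phi_g(s)}{\phi_q(s)}
\end{align}
for every $m$ and every $s>0$. By eqs.~\eqref{eq:rank} and~\eqref{eq:phias}, both bounds can be made arbitrarily small. Hence
\begin{align}
 \lim_{Q\to\infty}\kappa(q|g)=\lim_{Q\to\infty}\kappa(g|q)=0 .
\end{align}
Mutual irreducibility thus survives recoil, hard splittings and flavor conversion.

However, the purity improves only as a power of the multiplicity. At small $w$ this is the content of eq.~\eqref{eq:lowtail}. At large $w$, the ratio $M_q^{(m)}/M_g^{(m)}$ compares the two densities with the weight $w^m$. By eq.~\eqref{eq:rank}, the normalized distribution $w^mp_g(w)/M_g^{(m)}$ has mean asymptotic to $m^{1-\gamma}/(\gamma^\gamma R)$ and vanishing relative variance. In this averaged sense $p_q/p_g$ falls as $w^{-\mu(1-\nu)}$, which is about $w^{-2}$ for $\gamma=0.4$ and $c_q=4/9$.

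\section{Summary and outlook}
\label{sec:concl}

We have determined the KNO scaling functions of the fixed-coupling cascade with exact energy conservation and complete leading-order splitting functions. The MDLA moments of refs.~\cite{Dok93,Duan2} do not define probability distributions. The complete equations do: their solutions converge to the smooth densities~\eqref{eq:Lag} for any hadronization input with finite moments and nonzero means.

At high multiplicity, the two species share the exponential~\eqref{eq:hightail}, and their moments differ by a power fixed by the coupling-independent exponent~\eqref{eq:nu}. At low multiplicity, eq.~\eqref{eq:lowtail} gives both densities including their prefactors, and shows that the gluon tail is governed by $C_F$. Together, the two tails establish the mutual irreducibility required by jet topics in the limit $Q\to\infty$.

Several points remain open. The running of the coupling affects the moments at relative order $\sqrt{\alpha_s}$, the same order as the hard splittings kept here, so it must be included in a parameter-free comparison with data. The same comparison also needs the experimental jet definition and finite-energy effects. The high-multiplicity tail has been proved for the moments and for the logarithm of the tail probability, but not pointwise for the densities. Finally, the constants $R$, $b$, $C_0$ and $\mathcal B$ are fixed by eq.~\eqref{eq:rec}, but we have no closed forms for them.

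\appendix

\section{Convergence of the moments}
\label{app:conv}

Here we prove eq.~\eqref{eq:conv}. The limit is analogous to that of the additive martingale of a branching random walk or fragmentation process~\cite{Biggins,Bertoin}. We give a direct argument that includes the cutoff. In the appendices, $C$ denotes constants that may change from line to line.

Let $t=\ln(Q/Q_0)$ and $\Theta_t=\Theta(z\zb-e^{-t})$, and define
\begin{align}
 (\mathcal Lv)_a(t)=\I_a\big[\Theta_t\{v_b(t+\ln z)+v_c(t+\ln\zb)-v_a(t)\}\big].
\end{align}
The moments $n_a^{(m)}=\sum_nn^mP_a$ obey
\begin{align}\label{eq:nm}
 \partial_tn_a^{(m)}=(\mathcal Ln^{(m)})_a+\sum_{k=1}^{m-1}\binom mk\I_a\big[\Theta_t\,n_b^{(k)}(t+\ln z)\,n_c^{(m-k)}(t+\ln\zb)\big].
\end{align}
Earlier times enter $\mathcal L$ with positive weights, which gives a comparison principle: if $v\ge0$ on $[0,t_1]$ and $\partial_tv\ge\mathcal Lv$ afterwards, then $v\ge0$ for all $t$. Also, for a constant vector $v$ and $\omega\ge\gamma$,
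\begin{align}\label{eq:Lexp}
 \mathcal L(ve^{\omega t})=e^{\omega t}\big[\Pm(\omega)v+O(e^{-\gamma t})\big],
\end{align}
because the cutoff removes only the region where $z$ or $\zb$ is $O(e^{-t})$.

\paragraph{Mean multiplicities.}
By eq.~\eqref{eq:Lexp}, for large $C$ the function $\rho\exp(\gamma t-Ce^{-\gamma t})$ satisfies $\partial_tv\ge\mathcal Lv$, and $\rho\exp(\gamma t+Ce^{-\gamma t})$ satisfies the opposite inequality. So $\bar n_ae^{-\gamma t}$ lies between two positive constants. The total rate is $O(1+t)$, and hence $|\partial_t\bar n_a|\le C(1+t)e^{\gamma t}$.

Set $\bar n=0$ for $t<0$, remove $\Theta_t$ from the equation for $\bar n$, and call the compensating source $\epsilon(t)$. For $t\ge2$ the removed region gives three contributions:
\begin{itemize}
\item The soft daughter contributes only if its energy fraction lies between $e^{-t}$ and $e^{-t}+O(e^{-2t})$. This term is bounded.
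\item Near a soft pole, the difference between the hard daughter and the parent is at most $Cz(1+t)e^{\gamma t}$. Its integral is $O(te^{-(1-\gamma)t})$.
\item Where the kernel is bounded, the contribution is $O(e^{-(1-\gamma)t})$.
\end{itemize}
Thus $\epsilon$ is bounded for $t\ge2$. For $t\le2$ it is $O(1+|\ln t|)$. The Laplace transform in $t$ gives, for ${\rm Re}\,\omega>\gamma$,
\begin{align}
 \hat n(\omega)=[\omega-\Pm(\omega)]^{-1}\big[\bar n(0)+\hat\epsilon(\omega)\big].
\end{align}

Suppose that $\Pm(\omega)v=\omega v$ with $v\neq0$ and ${\rm Re}\,\omega\ge\gamma$. Normalize $v$ so that $|v_b|\le\rho_b$ for both species and $v_a=\rho_a$ for one of them. Then
\begin{align}
 \rho_a\,{\rm Re}\,\omega=\I_a\big[{\rm Re}(z^\omega v_b+\zb^\omega v_c)-\rho_a\big]\le\gamma\rho_a .
\end{align}
Equality requires $z^\omega v_b=z^\gamma\rho_b$ for all $z$, that is, $\omega=\gamma$. This pole is simple, because $\Lambda$ is a simple decreasing eigenvalue. Its residue $\Pi$ has range spanned by $\rho$.

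For ${\rm Re}\,\omega\ge\gamma/2$ and large $|\omega|$, eq.~\eqref{eq:P} gives $[\omega-\Pm]^{-1}=\omega^{-1}+O(|\omega|^{-2}\ln|\omega|)$. There are thus finitely many poles in this half-plane. We can move the inversion contour to ${\rm Re}\,\omega=\gamma-\delta$, for some $0<\delta<\gamma/2$, crossing only the pole at $\gamma$. The inverse transform of $[\omega-\Pm]^{-1}$ is therefore $\Pi e^{\gamma t}+O(e^{(\gamma-\delta)t})$. Applying it to $\bar n(0)$ and convolving it with $\epsilon$ gives eq.~\eqref{eq:conv} for $m=1$. The lower bound on $\bar n_ae^{-\gamma t}$ shows that $\mathcal N>0$.

\paragraph{Higher moments.}
Assume eq.~\eqref{eq:conv} for all ranks below $m\ge2$. Put $v=n^{(m)}-\mathcal N^mM^{(m)}e^{\gamma mt}$ and $\omega=\gamma m-\delta>\gamma$. Equations~\eqref{eq:nm}, \eqref{eq:Lexp} and~\eqref{eq:rec} give
\begin{align}
 \partial_tv=\mathcal Lv+O(e^{\omega t}),
\end{align}
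where the errors are integrable at $z=0$ because $\delta<\gamma$. Since $\Pm(\omega)\rho\le\gamma\rho$, we have $(\partial_t-\mathcal L)\rho e^{\omega t}\ge\frac12(\omega-\gamma)\rho e^{\omega t}$ for large $t$. The comparison principle, applied to $C\rho e^{\omega t}\pm v$, gives $v=O(e^{\omega t})$ and completes the induction.

\section{Solution of the convolution recursion}
\label{app:rec}

Let $g_m>0$ satisfy eq.~\eqref{eq:gg}, and set $A=20/7$. We prove that $g_mR^m\to A$ for some $R$.

\paragraph{Normalization.}
Since $\frac9{16}\le\varpi\le1$, the ratio $mg_m/\sum_kg_kg_{m-k}$ lies between two positive constants for $m\ge2$. By induction, $g_m$ lies between two geometric sequences. So $\sum_mg_my^m$ has a finite, nonzero radius of convergence $R$. Equation~\eqref{eq:gg} is invariant under $g_m\to g_mR^m$, and we may take $R=1$.

For $s>0$, define
\begin{align}
 V_j=\sum_mm^jg_me^{-sm},\qquad T_j=\sum_{k,l}\frac{k^2l^2}{(k+l)^j}\,g_kg_l\,e^{-s(k+l)} .
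\end{align}
Every partial sum $V$ of $V_0$ obeys $-\partial_sV\le g_1e^{-s}+CV^2$. If $V_0(0)$ were finite, these sums would stay uniformly bounded at some $s<0$, contradicting $R=1$. Hence all $V_j$ diverge as $s\to0$. The factor $1+o(1)$ in eq.~\eqref{eq:gg} can then be taken outside the sums. Using $m^2\varpi(k/m)=k^2+l^2+k^2l^2/m^2$, we get
\begin{align}\label{eq:V3}
 V_3=[1+o(1)]\big(V_0V_2+\tfrac12T_2\big).
\end{align}

\paragraph{Convergence on average.}
Introduce the ratios
\begin{align}
 X=\frac{V_1}{V_0^2},\qquad Y=\frac{V_2}{V_0V_1},\qquad \varepsilon=\frac{T_2}{2V_0V_2},\qquad \zeta=\frac{T_1}{2V_0^2V_2}.
\end{align}
By eq.~\eqref{eq:gg} and the bounds on $\varpi$, all limit points as $s\to0$ satisfy $\frac9{32}\le X\le\frac12$ and $\frac9{16}\le Y\le1$. From $4kl\le(k+l)^2$ and $V_1^2\le V_0V_2$ we also have $0\le\varepsilon\le\frac18$ and $0\le\zeta\le X/4$.

Let a prime denote $d/du$, where $du=-V_0\,ds$. Since $d\ln V_0=X\,du$, the limit $s\to0$ is $u\to\infty$. Equation~\eqref{eq:V3} and the identity $T_0=V_2^2$ give
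\begin{align}\label{eq:ode}
 X'&=X(Y-2X),& Y'&=Y(1+\varepsilon-X-Y)+o(1),\nonumber\\
 \varepsilon'&=\zeta-\varepsilon(1+\varepsilon+X)+o(1),& \zeta'&=\tfrac12XY-\zeta(1+\varepsilon+2X)+o(1).
\end{align}
Denote upper and lower limits by the subscripts $\pm$, and their difference by $\Delta$. A bounded differentiable function approaches each of these limits along a sequence on which its derivative tends to zero. We apply this to each equation in turn.

The first two equations give $Y_-\le2X_-\le2X_+\le Y_+$, together with $Y_+\le1+\varepsilon_+-X_-$ and $Y_-\ge1+\varepsilon_--X_+$. Thus $2\Delta X\le\Delta Y\le\Delta\varepsilon+\Delta X$, so that
\begin{align}
 \Delta X\le\Delta\varepsilon,\qquad \Delta Y\le2\Delta\varepsilon .
\end{align}
By the fourth equation, $\zeta_\pm$ are values of $XY/[2(1+\varepsilon+2X)]$ at limit points. In the ranges above, the derivatives of this function with respect to $X$, $Y$ and $\varepsilon$ are at most $\frac14$, $\frac18$ and $\frac1{16}$ in modulus. Hence $\Delta\zeta\le\frac9{16}\Delta\varepsilon$. The third equation gives $\varepsilon_+(1+\varepsilon_++X_-)\le\zeta_+$ and $\varepsilon_-(1+\varepsilon_-+X_+)\ge\zeta_-$. Subtracting,
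\begin{align}
 \Delta\varepsilon\le\Delta\zeta+\tfrac18\Delta X\le\tfrac{11}{16}\Delta\varepsilon .
\end{align}
So $\Delta\varepsilon=0$, and all four ratios converge.

The limit is a fixed point of eq.~\eqref{eq:ode}. This gives successively $Y=2X$, $1+\varepsilon=3X$, $\zeta=X/5$, $\varepsilon=1/20$ and $X=7/20$. Since $X=\partial_s(1/V_0)$, we have $V_0\sim A/s$. Karamata's Tauberian theorem for series with positive terms~\cite{BGT} then gives $\sum_{k\le n}g_k\sim An$. In particular, $g_m=o(m)$ and $m^{-1}\sum_{k<m}\varpi(k/m)g_k\to A\int_0^1dz\,\varpi=2$.

\paragraph{Pointwise convergence.}
For $0<\eta\le A$, write $g_kg_l=\eta g_k+\eta g_l-\eta^2+(g_k-\eta)(g_l-\eta)$. Equation~\eqref{eq:gg} becomes, uniformly in $\eta$,
\begin{align}\label{eq:eta}
 g_m=[1+o(1)]\Big\{\eta\Big[2-\frac\eta A+o(1)\Big]+\frac1{2m}\sum_{k=1}^{m-1}\varpi(k/m)(g_k-\eta)(g_l-\eta)\Big\}.
\end{align}
First take $\eta=\min(A/2,g_1,\dots,g_{m-1})$. The sum is non-negative, so $g_m\ge\eta$ for large $m$. Hence $g_-\equiv\liminf g_m$ is positive, and $g_-\le A$ by the convergence on average.

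Next take a fixed $\eta<g_-$. A bounded number of terms of the sum are negative, and each is $o(m)$. So $g_-\ge\eta(2-\eta/A)$. Letting $\eta\to g_-$ gives $g_-=A$. Together with the convergence on average, this implies $n^{-1}\sum_{k\le n}|g_k-A|\to0$.

Finally take $\eta=A$. Equation~\eqref{eq:eta} gives
\begin{align}
 |g_m-A|\le o(1)\Big[1+\max_{m/2\le l<m}|g_l-A|\Big].
\end{align}
The sequence is therefore bounded, and then $g_m\to A$.

\section{The Laplace transforms at large argument}
\label{app:low}

Here we prove eq.~\eqref{eq:phias} in the notation of section~\ref{sec:low}, regarding $\E$ as a function of $\xi$. For $z\le\frac12$ and $\tau\ge2$,
\begin{align}\label{eq:Eratio}
 \Big|\frac{\E(\zb\xi)}{\E(\xi)}\Big|\le e^{Cz\tau},\qquad
 \Big|\frac{\E(\zb\xi)}{\E(\xi)}-1\Big|\le Cz\tau\,e^{Cz\tau}.
\end{align}
The rapid decay of $F_b$ implies
\begin{align}\label{eq:key}
 \int_0^{1/2}dz\,z^j\,|F_b(z\xi)|\,e^{Cz\tau}=O(\xi^{-1-j}),\qquad j=0,1 .
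\end{align}
Indeed, the exponential is bounded for $z<1/\tau$. For $z>1/\tau$ it is at most a fixed power of $\xi$, while $F_b(z\xi)$ is smaller than any power.

Define $u=F_q/\E$, $v=\xi F_g/\E$ and
\begin{align}
 N(\tau)=\sup_{0\le\tau'\le\tau}\Big[|u|+|v|+\frac{|\dot u|+|\dot v|}{1+\tau'}\Big].
\end{align}
Bounding $F_a(\zb\xi)-F_a(\xi)$ by the derivative, and using eqs.~\eqref{eq:Eratio} and~\eqref{eq:key}, we find
\begin{align}
 \Big|\frac{\mathcal R_q}\E\Big|+\Big|\frac{\xi\mathcal R_g}\E\Big|\le C\tau e^{-\tau}N,\qquad
 \Big|\frac{\mathcal C_q}\E\Big|\le Ce^{-2\tau}N,\qquad \Big|\frac{\xi\mathcal C_g}\E\Big|\le CN .
\end{align}
Since $\dot\E/\E=-\Omega_q+O(e^{-\tau})$, eqs.~\eqref{eq:Sud} and~\eqref{eq:Omega} become
\begin{align}\label{eq:uv}
 \dot u=O(\tau e^{-\tau}N),\qquad
 \dot v=-\big[\gamma_0^2(1-c_q)\tau+O(1)\big]v+\frac{\xi\mathcal C_g}\E+O(\tau e^{-\tau}N).
\end{align}
Integrating from a large $\tau_1$ gives $|u|+|v|\le N(\tau_1)+CN(\tau)/\tau_1$. Inserting this into eq.~\eqref{eq:uv} bounds the derivatives as well, so $N(\tau)\le CN(\tau_1)+CN(\tau)/\tau_1$, with $C$ independent of $\tau_1$. For $\tau_1$ large enough, this shows that $N$ is bounded.

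The first equation in~\eqref{eq:uv} now gives $u=C_0(\theta)+O(\tau e^{-\tau})$. The functions $\phi_q(rs)/\E(rs)$ are analytic in $s$ and converge locally uniformly as $r\to\infty$. Their limit is analytic and constant along rays, so $C_0$ is independent of $\theta$. This extends to $\theta=\pm\pi/2$ by uniformity. At $\theta=0$ the functions $F_a$ are positive and decreasing, so $\mathcal R_q$ and $\mathcal C_q$ are non-negative. Then $\dot u\ge-Ce^{-\tau}u$, which gives $C_0>0$. This proves the first line of eq.~\eqref{eq:phias}.

Inserting this result into $\mathcal C_g$, and using eqs.~\eqref{eq:Eratio} and~\eqref{eq:key} again, gives
\begin{align}
 \frac{\xi\mathcal C_g}\E=2\gamma_0^2c_fC_0\int_0^\infty d\xi'\,F_q(\xi')+O(\tau e^{-\tau}).
\end{align}
Rotating the ray of integration to the real $s$ axis, we have
\begin{align}
 \int_0^\infty d\xi'\,F_q(\xi')=e^{-i\theta/\gamma}\,\frac{\Gamma(1/\gamma)}\gamma\int_0^\infty dw\,p_q(w)\,w^{-1/\gamma}.
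\end{align}
Let $v_0=C_0\mathcal Be^{-i\theta/\gamma}/(\gamma\tau)$. By eq.~\eqref{eq:uv}, the difference $v-v_0$ is damped at a rate proportional to $\tau$ and has a source $O(1/\tau)$. Hence $v-v_0=O(\tau^{-2})$. Since $\gamma\tau=\ln|s|$ and $\xi e^{i\theta/\gamma}=s^{1/\gamma}$, this is the second line of eq.~\eqref{eq:phias}.

\end{document}
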